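\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PEP}{\mathrm{PEP}}
\newcommand{\BEP}{\mathrm{BEP}}
\newcommand{\ABEP}{\mathrm{ABEP}}
\newcommand{\SV}{\mathrm{SV}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\Large\bf A Short Derivation of the Diversity Order and Exact Coding Gain of Cooperative Wireless Networks with Binary Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Di Renzo, Iezzi, and Graziosi obtained the diversity order and the coding gain of each source in a multi--source multi--relay network with demodulate--and--forward relays, binary network coding, and a channel--aware maximum--likelihood demodulator. This paper gives a short, self--contained proof of their theorem, with one constant corrected. The proof has two ingredients: i) a single identity that bounds the bit error probability from both sides; and ii) a single application of dominated convergence. It covers all encoding vectors and all independent Rayleigh links, and it shows that: i) the diversity order of each source equals its entry $d$ of the separation vector; ii) the union bound is asymptotically exact; and iii) the coding gain depends on the code and on the links exactly as originally stated. The remaining factor is a function of $d$ alone. We determine it, and we prove that its published closed form is inexact for $d=2$ and for every $d\ge4$.
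\end{abstract}

\section{Introduction}\label{Intro}

\IEEEPARstart{R}{elays} that apply Network Coding (NC) can serve several sources in one time--slot. With the Demodulate--and--Forward (DemF) protocol, they also pass their own demodulation errors on to the destination. The main theorem of Di Renzo, Iezzi, and Graziosi \cite[Prop.~4]{DIG} says that these errors cost no diversity if the destination weights each hard decision by its reliability. The diversity order of each source is its entry of the separation vector \cite{Dunning} of the network code, and the coding gain is given by an explicit sum over the lightest codewords that affect that source.

The derivation in \cite{DIG} is long. The Pairwise Error Probability (PEP) is expanded into Heaviside functions, which are grouped into minima of products. Each relayed bit is then replaced by an amplify--and--forward chain, and each product of Q--functions by one moment--matched Q--function. Finally, asymptotic results on selection and maximum ratio combining are applied. The errors caused by these replacements are not estimated, and the Average Bit Error Probability (ABEP) is bounded only from above.

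The closest other works are the following: i) Kot \cite{Kot} studies optimally weighted hard decisions for single--hop diversity reception; ii) Nasri, Schober, and Uysal \cite{Nasri} derive asymptotic error rates for one relay and a soft combiner; iii) in \cite{CMRC}, the authors of \cite{DIG} treat many relays with a soft combiner, by enumerating the error patterns of the relays and inverting a Laplace transform for each of them; and iv) Akta\c{s}, Y{\i}lmaz, and Akta\c{s} \cite{Aktas} use the separation vector for code design, and support its role by appeal to earlier analyses and by simulation. For the demodulator of \cite{DIG} and a general network, we know of no derivation other than the original one.

Our proof never expands the PEP. To control it, we need only that it is continuous and lies between the product and the minimum of the cross--over probabilities involved. The contributions are: i) a proof of the diversity order and of the coding gain, for the true ABEP, which consists of Propositions~\ref{PropPEP}--\ref{PropMain} and uses no result of \cite{DIG}; ii) a correction of the numerical factor in the coding gain of \cite{DIG}, which cannot be proved as printed because it is false in general; and iii) a proof in a few lines of the companion result \cite[Prop.~5]{DIG} on unweighted demodulation.

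The tools are classical. The lower bound in Proposition~\ref{PropPEP} is the genie argument of Forney \cite{Forney}. Rescaling a deep fade by the Signal--to--Noise Ratio (SNR) is the idea of Wang and Giannakis \cite{WG}, which was carried over to relay chains in \cite{Ribeiro}. Describing a DemF relay by its weakest link is an approximation used in \cite{Wang,CMRC}. Here, the weakest link serves to split an integral exactly.

Sections~\ref{Model} and~\ref{Receiver} fix the network and the demodulator. Section~\ref{Perf} contains the two ingredients, and Section~\ref{Div} proves the theorem and compares it with \cite{DIG}. Section~\ref{Num} gives numerical values and Section~\ref{Concl} a summary. The Appendix is needed only to evaluate the constant and to compare it with the published one.

\section{System Model}\label{Model}

The model is that of \cite{DIG}. There are $N_S$ sources $S_t$, $N_R$ relays $R_r$, and a destination $D$, and $n=N_S+N_R$ orthogonal time--slots are used. First, each source broadcasts an independent and equiprobable bit $b_t$. Then, relay $R_r$ sends the XOR of its hard decisions on the bits $b_t$ with $g_{tr}=1$, where the coefficients $g_{tr}\in\{0,1\}$ are arbitrary. All nodes use Binary Phase Shift Keying with energy $E_m$, and we put $\gamma=E_m/N_0$.

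Each link $\ell$ has Rayleigh fading. The power gains $X_\ell=|h_\ell|^2$ are independent and exponential, with means $\sigma_\ell^2=1/\lambda_\ell$. Given the gains, the coherent hard decisions on the links are wrong independently of one another and of the source bits. On link $\ell$ this happens with probability $q(\gamma X_\ell)$, where
\[
q(u)=Q\big(\sqrt{2u}\big)\le e^{-u}
\]
and $Q$ is the Gaussian tail function.

Without errors, $D$ would receive the word $x\in\{0,1\}^n$ with $x_t=b_t$ and $x_{N_S+r}=\bigoplus_t g_{tr}b_t$. These words form a linear code $\mathcal C$. With $\wt$ denoting Hamming weight, the separation vector is
\[
\SV[t]=\min_{c\in\mathcal C_t}\wt(c),\qquad \mathcal C_t=\{c\in\mathcal C: c_t=1\}.
\]
The links that can corrupt position $m$ form the set $L_m$, where
\[
L_t=\{S_tD\},\qquad L_{N_S+r}=\{R_rD\}\cup\{S_tR_r: g_{tr}=1\}.
\]
These sets are disjoint and have at most $n$ elements each. We define
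\begin{equation}\label{am}
a_m=\sum_{\ell\in L_m}\lambda_\ell=\sum_{\ell\in L_m}\frac1{\sigma_\ell^2}.
\end{equation}

\section{Receiver Design}\label{Receiver}

The hard decisions at $D$ form the word $y=x\oplus e$, where $e_m$ is the XOR of the error indicators of the links in $L_m$. Given the gains, the $e_m$ are therefore independent. Taking the mean of $(-1)^{e_m}$, and applying the union bound, we find that $P_m=\Pr\{e_m=1\}$ satisfies
\begin{equation}\label{Pm}
1-2P_m=\prod_{\ell\in L_m}\big(1-2q(\gamma X_\ell)\big),\qquad P_m\le\sum_{\ell\in L_m}q(\gamma X_\ell).
\end{equation}
In particular, $P_m\le1/2$. For any vector $p$ of cross--over probabilities, let
\[
W_p(e)=\prod_m p_m^{e_m}(1-p_m)^{1-e_m}.
\]
The Maximum--Likelihood (ML) demodulator knows $P=(P_1,\dots,P_n)$ and outputs a codeword $\hat x(y)$ that maximizes $W_P(y\oplus\hat x)$, with any fixed rule for ties. Equivalently, it minimizes the Hamming distance to $y$ with weights $\ln[(1-P_m)/P_m]$, which is \cite[Eq.~(6)]{DIG}. We write $\BEP_t$ for the probability that $\hat x_t\ne x_t$ given the gains, and $\ABEP_t=\E\{\BEP_t\}$.

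\section{Performance Analysis -- ABEP}\label{Perf}

\subsection{Bounds in Terms of the PEP}

For a nonempty finite set $A$ and $p\in[0,1/2]^A$, let
\begin{equation}\label{F}
F(p)=\frac12\sum_{e\in\{0,1\}^A}\min\{W_p(e),W_p(\bar e)\},
\end{equation}
where $\bar e$ is the complement of $e$. This is the least error probability with which two equiprobable complementary words can be told apart. The function $F$ is continuous and symmetric in its arguments, and
\begin{equation}\label{Fb}
\prod_{m\in A}p_m\le F(p)\le\min_{m\in A}p_m .
\end{equation}
Indeed, for any $m$ we may drop the factor $1/2$ in \eqref{F} and sum only over the $e$ with $e_m=1$. The all--one term is then the left side of \eqref{Fb}, and the whole sum is at most $\sum_{e:\,e_m=1}W_p(e)=p_m$.

For a nonzero codeword $c$, put $\PEP_c=F\big((P_m)_{m\in\supp c}\big)$.

\begin{proposition}\label{PropPEP}
For every value of the gains,
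\begin{equation}\label{sand}
\max_{c\in\mathcal C_t}\PEP_c\;\le\;\BEP_t\;\le\;\sum_{c\in\mathcal C_t}\PEP_c .
\end{equation}
The lower bound holds for every rule that estimates $x_t$ from $y$ and the gains.

\smallskip\emph{Proof}: Fix $c\in\mathcal C_t$ and split $\mathcal C$ into its $2^{N_S-1}$ pairs $\{x,x\oplus c\}$. Then
\begin{equation}\label{id}
\PEP_c=2^{-N_S}\sum_y\sum_{\{x,\,x\oplus c\}}\min\{W_P(y\oplus x),W_P(y\oplus x\oplus c)\},
\end{equation}
because, for each pair, the positions outside $\supp c$ sum out and the sum over $y$ equals $2\,\PEP_c$.

Whatever the estimate of $x_t$ made from $y$, it is wrong for one member of each pair. Hence $\BEP_t$ is at least the right side of \eqref{id}.

For the ML demodulator, $\Pr\{\hat x\oplus x=c\}=2^{-N_S}\sum_yW_P(y\oplus\hat x(y)\oplus c)$. Each summand is the minimum in \eqref{id} for the pair that contains $\hat x(y)$. So this probability is at most $\PEP_c$, and summing over $c\in\mathcal C_t$ gives the upper bound. \hfill$\Box$
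\end{proposition}

\subsection{Averaging over the Fading}

\begin{proposition}\label{PropAvg}
Let $A$ be a nonempty set of positions, and let $f$ be continuous on $[0,1/2]^A$ with $0\le f(p)\le\min_{m\in A}p_m$. Then
\begin{equation}\label{avg}
\lim_{\gamma\to\infty}\gamma^{|A|}\,\E\big\{f\big((P_m)_{m\in A}\big)\big\}
=\Big(\prod_{m\in A}a_m\Big)\int_{(0,\infty)^A}f\big((q(u_m))_{m\in A}\big)\,du<\infty .
\end{equation}

\smallskip\emph{Proof}: Split the expectation according to which link $\ell_m\in L_m$ has the smallest gain, for each $m\in A$. Ties have probability zero. In the term for a given choice $(\ell_m)$, substitute $X_{\ell_m}=u_m/\gamma$. After multiplication by $\gamma^{|A|}$, this term is exactly
\[
\Big(\prod_{m\in A}\lambda_{\ell_m}\Big)\int_{(0,\infty)^A}\E'\Big\{f\big((P_m)_{m\in A}\big)\,\mathbf 1_{\mathcal B}\,e^{-\sum_m\lambda_{\ell_m}u_m/\gamma}\Big\}\,du .
\]
Here $\E'$ averages over the other gains, and $\mathcal B$ is the event that $\gamma X_\ell>u_m$ for all $m\in A$ and $\ell\in L_m\setminus\{\ell_m\}$.

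Fix $u$ and the other gains, which are almost surely positive, and let $\gamma\to\infty$. The indicator and the exponential tend to $1$, and $P_m\to q(u_m)$ by \eqref{Pm}. On $\mathcal B$, \eqref{Pm} also gives $P_m\le ne^{-u_m}$. So the integrand is at most $ne^{-\max_mu_m}$, which is integrable and does not depend on $\gamma$. By dominated convergence, the term tends to $\prod_m\lambda_{\ell_m}$ times the integral in \eqref{avg}. Summing over the choices $(\ell_m)$ turns $\prod_m\lambda_{\ell_m}$ into $\prod_ma_m$. \hfill$\Box$
\end{proposition}

\section{Analysis of Diversity Order and Coding Gain}\label{Div}

The diversity order $G_d$ and the coding gain $G_c$ of a source are defined by $\ABEP_t\sim(G_c\gamma)^{-G_d}$ as $\gamma\to\infty$, where $\sim$ means that the ratio tends to $1$ \cite{WG}. For $j\ge1$, let
\begin{equation}\label{K}
K_j=\int_{(0,\infty)^j}F\big(q(u_1),\dots,q(u_j)\big)\,du .
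\end{equation}
This number does not depend on the network. By \eqref{Fb}, it is positive and finite.

\begin{proposition}[Main theorem]\label{PropMain}
For arbitrary encoding coefficients and link variances, and for every source $S_t$ with $d=\SV[t]$,
\begin{equation}\label{main}
G_d=\SV[t],\qquad
G_c=\Bigg(K_d\sum_{\substack{c\in\mathcal C_t\\ \wt(c)=d}}\ \prod_{m\in\supp c}a_m\Bigg)^{-1/d}.
\end{equation}
The union bound $\sum_{c\in\mathcal C_t}\E\{\PEP_c\}$ has the same asymptote as $\ABEP_t$.

\smallskip\emph{Proof}: By \eqref{Fb}, Proposition~\ref{PropAvg} applies to $f=F$ and gives
\begin{equation}\label{apep}
\E\{\PEP_c\}\sim K_{\wt(c)}\,\gamma^{-\wt(c)}\prod_{m\in\supp c}a_m .
\end{equation}
Collecting the terms of least weight shows that the union bound is asymptotic to $(G_c\gamma)^{-d}$, with $G_c$ as in \eqref{main}.

By \eqref{sand}, $\BEP_t$ falls short of $\sum_c\PEP_c$ by at most the sum of all terms but a largest one. Hence
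\[
0\le\sum_{c\in\mathcal C_t}\PEP_c-\BEP_t\le\sum_{\substack{c,c'\in\mathcal C_t\\ c\ne c'}}\min\{\PEP_c,\PEP_{c'}\}.
\]
By \eqref{Fb}, each minimum satisfies the hypothesis of Proposition~\ref{PropAvg} with $A=\supp c\cup\supp c'$. Two distinct sets with at least $d$ elements have a union with at least $d+1$. So the right side has mean $O(\gamma^{-d-1})$. \hfill$\Box$
\end{proposition}

\subsection{Comparison with the Published Coding Gain}\label{Comp}

By linearity, the normalized sum over pairs of messages in \cite[Prop.~4]{DIG} is a sum over their differences $c\in\mathcal C_t$. The product that appears there is $\prod_{m\in\supp c}a_m$. Thus the published statement is \eqref{main}, with $K_d$ replaced by
\begin{equation}\label{Kt}
\widetilde K_d=4^{-d}\Bigg[1+\frac12\sum_{j=1}^{d-1}\binom dj\frac{2\sqrt\pi\,\Gamma(d+\frac12)}{\Gamma(j+\frac12)\,\Gamma(d-j+\frac12)}\Bigg]=\frac12-4^{-d}.
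\end{equation}
Here we have used that the multiplicities in \cite[Prop.~3]{DIG} count each unordered split of $d$ positions into two nonempty parts once. For the second equality, $\Gamma(j+\frac12)=\sqrt\pi\,(2j)!/(4^jj!)$ shows that the $j$--th summand is $2\binom{2d}{2j}$, and $\sum_{j=1}^{d-1}\binom{2d}{2j}=2^{2d-1}-2$.

Read literally, \cite[Prop.~4]{DIG} takes \eqref{apep} with $\widetilde K$ in place of $K$ as given, and then it follows by collecting the terms of least weight as above. That premise, however, does not hold in general. Lemma~\ref{Lem} in the Appendix shows the following.
\begin{itemize}
\item For $d=1$, the two constants agree.
\item For $d=2$, $K_2=3/8$ while $\widetilde K_2=7/16$. The correct value $3/8$ is obtained separately in \cite[Cor.~2]{DIG} and is used in the table of that paper.
\item For every $d\ge4$, $K_d>1/2>\widetilde K_d$. So the published asymptote is too small, and it is not an upper bound. The ratio $K_d/\widetilde K_d$ grows exponentially with $d$.
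\end{itemize}
For $d=3$, Proposition~\ref{PropMain} holds as for any other $d$, but our evidence that $K_3\ne\widetilde K_3$ is only numerical (Section~\ref{Num}).

The discrepancy has two origins. First, the factors $1-P_m$ are replaced by $1$ in \cite[Prop.~2]{DIG}, although they do not tend to $1$ on the deep fades that determine the average. Second, \cite[Lemma~3]{DIG} replaces a product of Q--functions by a quantity with the same asymptotic mean. This replacement is then made inside a minimum, whose mean is not determined by the means of its arguments.

\subsection{Insights from the Proof}

\begin{itemize}
\item \emph{Why hard decisions lose no diversity.} The upper bound in \eqref{Fb} is the error probability of trusting only the most reliable position. This rule already has full diversity.
\item \emph{Cost of mixing.} By \eqref{am}, each source mixed at $R_r$ adds $1/\sigma^2_{S_tR_r}$ to $a_{N_S+r}$. If all variances equal $\sigma_0^2$, then $a_{N_S+r}=(1+\sum_tg_{tr})/\sigma_0^2$. An error--free link is simply removed from $L_m$. These conclusions of \cite{DIG} are unaffected by the correction.
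\item \emph{Optimality.} The lower bound in \eqref{sand} holds for every rule. So no demodulator based on $y$ and the gains, including the bitwise maximum a posteriori one, improves on \eqref{main}.
\end{itemize}

\subsection{Impact of Receiver Channel Knowledge on the Diversity Order}

The same tools give \cite[Prop.~5]{DIG}.

\begin{proposition}\label{PropMDD}
Suppose that $D$ outputs a codeword nearest to $y$ in unweighted Hamming distance, and breaks ties without using the gains. Then the ABEP of $S_t$ is of exact order $\gamma^{-k}$, where $k=\lceil\SV[t]/2\rceil$.

\smallskip\emph{Proof}: This rule sees only the averaged channel, in which the $e_m$ are independent with probabilities $\bar P_m=\E\{P_m\}$. By Proposition~\ref{PropAvg}, each $\bar P_m$ is of exact order $1/\gamma$. An error on $x_t$ requires $\wt(e\oplus c)\le\wt(e)$ for some $c\in\mathcal C_t$. This forces $\wt(e)\ge k$, which has probability $O(\gamma^{-k})$.

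Conversely, the proof of the lower bound in \eqref{sand} applies to the averaged channel. So the ABEP is at least $F\big((\bar P_m)_{m\in\supp c}\big)$, for a $c\in\mathcal C_t$ of weight $\SV[t]$. In \eqref{F}, a term with $\wt(e)=k$ has $\wt(\bar e)\le k$, and is therefore of order $\gamma^{-k}$. \hfill$\Box$
\end{proposition}

\section{Numerical Results}\label{Num}

As an example, take two sources, two relays, and unit variances. Let $R_1$ mix both sources and let $R_2$ forward $S_2$ alone. The nonzero codewords are $1010$, $0111$, and $1101$, and $(a_1,\dots,a_4)=(1,1,3,2)$. Proposition~\ref{PropMain} gives
\[
\ABEP_1\sim3K_2\,\gamma^{-2}=1.125\,\gamma^{-2},\qquad \ABEP_2\sim(6+2)K_3\,\gamma^{-3}.
\]
The first value is the one in \cite[Table~I]{DIG}. The second becomes the tabulated $3.875\,\gamma^{-3}$ if $K_3$ is replaced by $\widetilde K_3$.

The first constants are listed below. The entries marked $\approx$ come from a coarse trapezoidal evaluation of \eqref{single}. They have no certified error bound, and no proof relies on them.
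\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$d$ & 1 & 2 & 3 & 4 & 5\\ \hline
$K_d$ & $1/4$ & $3/8$ & $\approx0.52$ & $\approx0.77$ & $\approx1.2$\\ \hline
$\widetilde K_d$ & $1/4$ & $7/16$ & $31/64$ & $127/256$ & $511/1024$\\ \hline
\end{tabular}
\end{center}
The constant enters $G_c$ through a $d$--th root. For $3\le d\le5$, these values therefore correspond to a shift of less than $1$~dB, which helps to explain the agreement with simulations reported in \cite{DIG}.

\section{Conclusion}\label{Concl}

The diversity order and the coding gain of binary network--coded DemF cooperation follow from the identity \eqref{id} and the limit \eqref{avg}. The argument confirms the diversity order stated in \cite{DIG}, as well as the dependence of the coding gain on the code and on the links. It also supplies the matching lower bound, and it replaces the approximate constant $\frac12-4^{-d}$ by the exact constant $K_d$.

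\appendices
\section{Evaluation of $K_d$}

The single integral below is in the spirit of transform methods for pairwise error probabilities \cite{Biglieri}. The comparison of a square with a disc is due to P\'olya \cite{Polya}.

\begin{lemma}\label{Lem}
We have $K_1=1/4$ and $K_2=3/8$. With $\xi(u)=\frac12\ln\frac{1-q(u)}{q(u)}$, for all $d\ge1$,
\begin{equation}\label{single}
K_d=\frac1{2\pi}\int_{-\infty}^{\infty}\bigg(\int_0^\infty\frac{\cos(\omega\xi(u))}{\cosh\xi(u)}\,du\bigg)^{d}\frac{d\omega}{1+\omega^2}.
\end{equation}
Moreover, $K_d>1/2$ for all $d\ge4$, and $K_d$ grows at least exponentially.

\smallskip\emph{Proof}: i) \emph{Small $d$.} From \eqref{F}, $F(p_1)=p_1$ and $F(p_1,p_2)=\min\{p_1,p_2\}$. With $Z$ standard normal, $q(u)=\frac12\Pr\{Z^2/2>u\}$. So $K_1=\frac12\E\{Z^2/2\}=\frac14$ and $K_2=\int_0^\infty2u\,q(u)\,du=\frac12\E\{Z^4/4\}=\frac38$.

ii) \emph{Single integral.} Write $p_m=e^{-\xi_m}/(2\cosh\xi_m)$ with $\xi_m\ge0$. The terms of \eqref{F} are $e^{-|\pm\xi_1\pm\dots\pm\xi_d|}/\prod_m(2\cosh\xi_m)$. Since $e^{-|s|}=\frac1\pi\int e^{i\omega s}(1+\omega^2)^{-1}d\omega$, summing over the signs gives
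\begin{equation}\label{four}
F(p)=\frac1{2\pi}\int_{-\infty}^\infty\prod_{m=1}^d\frac{\cos\omega\xi_m}{\cosh\xi_m}\,\frac{d\omega}{1+\omega^2}.
\end{equation}
The function $\sech\xi(u)=2\sqrt{q(u)(1-q(u))}$ is integrable, so Fubini's theorem yields \eqref{single}.

iii) \emph{Comparison with a better channel.} The number $(1-2q(u))^2$ is the standard Gaussian measure of a centered square of area $8u$. It is at most the measure $1-e^{-4u/\pi}$ of the centered disc of the same area. Hence $\sech\xi(u)\ge e^{-2u/\pi}$. That is, $\xi(u)\le v$, where $v\ge0$ is defined by $u=\frac\pi2\ln\cosh v$.

The function $F$ is nondecreasing in each $p_m$, because a receiver can simulate a larger cross--over probability by flipping bits at random. Replacing $\xi(u)$ by $v$ therefore cannot increase \eqref{K}. Using \eqref{four}, $du=\frac\pi2\tanh v\,dv$, and $\omega=\tan\theta$, we obtain
\begin{equation}\label{low}
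2K_d\ge\Big(\frac\pi2\Big)^d\frac1\pi\int_{-\pi/2}^{\pi/2}\psi(\tan\theta)^d\,d\theta,\qquad
\psi(\omega)=\int_0^\infty\cos(\omega v)\tanh v\,\sech v\,dv .
\end{equation}

iv) \emph{Bounds on $\psi$.} The function $\psi$ is even, so let $\omega>0$. Integration by parts gives $\psi(\omega)=1-\omega\int_0^\infty\sin(\omega v)\sech v\,dv$. We have $\sech v=2e^{-v}-e^{-2v}\sech v$, and the positive decreasing function $e^{-2v}\sech v$ has a nonnegative sine transform. Hence
\[
\psi(\omega)\ge1-\frac{2\omega^2}{1+\omega^2}=\cos2\theta .
\]
Also, $\tanh v\,\sech v$ rises from $0$ to $1/2$ and then falls to $0$. Integrating by parts in the other direction thus gives $|\psi(\omega)|\le1/\omega$. The first bound for $\omega\le2$ and the second for $\omega>2$ show that $\psi\ge-3/5$ everywhere.

v) \emph{Conclusion.} In \eqref{low}, the range $|\theta|\le\pi/4$ contributes at least
\[
\alpha_d=\Big(\frac\pi2\Big)^d\frac1\pi\int_0^{\pi/2}\cos^d\theta\,d\theta .
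\]
The remaining range contributes at least $0$ if $d$ is even, and at least $-\frac12(3\pi/10)^d>-\frac12$ if $d$ is odd. Finally,
\[
\alpha_4=\frac{3\pi^4}{256}>1.14,\qquad\alpha_5=\frac{\pi^4}{60}>1.62,\qquad
\frac{\alpha_{d+2}}{\alpha_d}=\frac{\pi^2}4\cdot\frac{d+1}{d+2}>2\quad(d\ge4).
\]
So $2K_d>1$ for all $d\ge4$, and $K_d$ grows at least exponentially. \hfill$\Box$
\end{lemma}

\end{document}
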